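\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{cite}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[Theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\Pro{{\mathbb{P}}}
\def\E{{\mathbb{E}}}
\def\e{{\varepsilon}}

\begin{document}

\title{A direct proof of the exit direction theorem in importance sampling for linear SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Salins and Spiliopoulos showed that, under a spectral gap, the exit of a small noise linear SPDE from a ball can be simulated by forcing a single mode. Their central theorem says that nearly optimal trajectories of the control problem for the second moment leave the ball along the first eigenfunction. We prove this theorem from the scalar It\^o formula, the Cauchy--Schwarz inequality and one explicit control. The proof uses no large deviations principle, tightness or weak convergence. It gives a rate of convergence that is uniform in the Galerkin dimension, and it implies the second moment bounds for both of their schemes.
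\end{abstract}

\section{Introduction}
Let $H=L^2(\mathcal O)$, with norm $|\cdot|$, and let $X^\e$ be the mild solution of
\begin{equation}\label{eq:X}
 dX^\e(t)=AX^\e(t)\,dt+\sqrt\e\,B\,dw(t),\qquad X^\e(0)=0.
\end{equation}
Here $A$ is self-adjoint, $B$ is bounded, and $H$ has an orthonormal basis $\{e_k\}$ with
\[
 Ae_k=-\alpha_ke_k,\qquad Be_k=\lambda_ke_k,\qquad 0<\alpha_1\le\alpha_2\le\cdots,\qquad \lambda_k>0 .
\]
The noise is $w=\sum_k\beta_ke_k$, where the $\beta_k$ are independent Brownian motions with respect to a filtration satisfying the usual conditions. For $x\in H$ we write $x_k=\langle x,e_k\rangle$ and $x^\perp=x-x_1e_1$. The following is in force throughout.

\begin{assumption}\label{a:trace}
$\sum_{k}\lambda_k^2/\alpha_k<\infty$.
\end{assumption}

The stochastic convolution $\Phi(t)=\int_0^te^{(t-s)A}B\,dw(s)$ then has continuous paths in $H$, and
\begin{equation}\label{eq:Phi}
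 \E\sup_{t\le T}|\Phi(t)|^2<\infty .
\end{equation}
This is classical, see \cite{IMMTZ}; Appendix \ref{A:conv} has a short proof.

The quantity to be simulated is the small probability $\Pro(\tau^\e\le T)$, where $\tau^\e$ is the first time that $X^\e$ reaches the boundary of $D=\{x:|x|\le L\}$. In one dimension, Dupuis, Spiliopoulos and Zhou \cite{DSZ} built importance sampling schemes for this problem by the subsolution method of \cite{DW}. Salins and Spiliopoulos \cite{SS} treated \eqref{eq:X} with a change of measure that acts only on $e_1$. To justify it they prove that, under a spectral gap, approximate minimizers of the control problem for the second moment exit near $\pm Le_1$ \cite[Theorem 4.1]{SS}.

Their proof first solves the noiseless problem by the calculus of variations. It then transfers the answer to $\e>0$ through a large deviations principle, tightness of the controls, compactness of the trajectories, identification of the limit points and convergence of the exit times. Gasteratos, Salins and Spiliopoulos \cite{GSS} extended the method to reaction-diffusion equations in the moderate deviation regime. There too the exit direction is read off from limiting trajectories.

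Our proof, of Theorem \ref{T:main} below, works at fixed $\e$. It\^o's formula turns the cost into an energy plus a terminal term. The Cauchy--Schwarz inequality bounds this from below by a quadratic form in the exit point. That bound holds path by path, so nothing has to be known about the exit time. One explicit control nearly attains the minimum of the form on the sphere, and the theorem follows by subtraction.

The identity \eqref{eq:algebra} and the quadratic form come from the deterministic calculation in \cite[Section 3]{SS}, and we rederive both. Bounding a cost by It\^o's formula is the usual verification argument, as in \cite{Fleming,DSZ}. Minimum energy estimates are standard in linear control and were applied to exit problems in \cite{Zabczyk}. The explicit control uses the familiar fact that a Bessel drift keeps a Brownian motion positive \cite[Chapter XI]{RY}. What we add is the observation that these tools replace the whole limiting argument. No result of \cite{SS} is used.

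Section \ref{S:IS} sets up the control problem and Section \ref{S:det} treats the case $\e=0$. Section \ref{S:main} states and proves the main theorem. Section \ref{S:schemes} applies it to the two schemes of \cite{SS}, and Section \ref{S:concl} concludes.

\section{Importance sampling and its control problem}\label{S:IS}
Fix $T,L>0$ and set
\[
 c=\frac{\alpha_1}{\lambda_1^2},\qquad u(x)=\frac{2\alpha_1}{\lambda_1}x_1e_1=2c\lambda_1x_1e_1 .
\]
Let $u^\e:[0,T]\times D\to H$ be bounded Borel feedbacks such that
\begin{equation}\label{eq:d}
 d_\e:=\sup_{t\le T,\;x\in D}|u^\e(t,x)-u(x)|\to0\qquad\text{as }\e\to0 .
\end{equation}
Importance sampling adds the drift $Bu^\e$ to \eqref{eq:X} until time $\tau^\e\wedge T$ and weights the outcome by the likelihood ratio. With $u^\e$ evaluated at $(s,X^\e(s))$, the second moment of the resulting estimator of $\Pro(\tau^\e\le T)$ is
\begin{equation}\label{eq:Q}
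 \mathcal Q^\e=\E\left[1_{\{\tau^\e\le T\}}\exp\left(-\frac1{\sqrt\e}\int_0^{\tau^\e}\langle u^\e,dw\rangle+\frac1{2\e}\int_0^{\tau^\e}|u^\e|^2ds\right)\right].
\end{equation}

The associated control problem has the dynamics
\begin{equation}\label{eq:hatX}
 d\hat X=\big[A\hat X+Bv-Bu^\e(t,\hat X)\big]dt+\sqrt\e\,B\,dw,\qquad \hat X(0)=0 .
\end{equation}
Let $\hat\tau=\inf\{t:|\hat X(t)|\ge L\}$ and $\sigma=\hat\tau\wedge T$. A \emph{control} is a progressively measurable $H$-valued process $v$, together with an adapted mild solution of \eqref{eq:hatX} on $[0,\sigma]$, such that $\E\int_0^\sigma|v|^2ds<\infty$. If $u^\e$ is Lipschitz in $x$, then $v$ determines $\hat X$. The cost of a control is
\[
 J^\e(v)=\E\int_0^\sigma\Big(\frac12|v(s)|^2-|u^\e(s,\hat X(s))|^2\Big)ds ,
\]
and $\mathcal A$ is the set of controls with $\hat\tau\le T$ almost surely. The problem arises in \cite{SS} through the representation $-\e\log\mathcal Q^\e=\inf_{\mathcal A}J^\e$. We work with the infimum directly and do not need this representation.

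It is convenient to describe a control by its net forcing $h=v-u^\e(\cdot,\hat X)$. Then
\begin{equation}\label{eq:split}
 \hat X(t)=y^h(t)+\sqrt\e\,\Phi(t),\qquad y^h(t):=\int_0^te^{(t-s)A}Bh(s)\,ds .
\end{equation}
Conversely, a progressively measurable $h$ with $\E\int_0^T|h|^2ds<\infty$ defines $\hat X$ on $[0,T]$ by \eqref{eq:split}, and hence a control $v=h+u^\e(\cdot,\hat X)$ on $[0,\sigma]$. The feedback $u$ is special because of the identity
\begin{equation}\label{eq:algebra}
 \langle h,u(x)\rangle-\frac12|u(x)|^2=2cx_1(\lambda_1h_1-\alpha_1x_1),\qquad x,h\in H .
\end{equation}
Along $x=y^h(t)$, its right-hand side is the time derivative of $cx_1^2$.

\section{Minimum energy in the $\e=0$ case}\label{S:det}
Define the following numbers, which depend on $T$:
\[
 g_k=\frac{\alpha_k}{\lambda_k^2(1-e^{-2\alpha_kT})},\qquad \varphi=g_1+c,\qquad \gamma=\min_{k\ge2}g_k-\varphi .
\]
The minimum exists because $g_k>\alpha_k/\lambda_k^2\to\infty$. In \cite{SS}, $\varphi$ is called $\varphi_1(T)$ and $g_k$ is called $\varphi_k(T)$ for $k\ge2$. The nonnegative quadratic form $p(x)=g_1x_1^2+(\varphi+\gamma)|x^\perp|^2$ satisfies
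\begin{equation}\label{eq:p}
 p(x)+cx_1^2=\varphi|x|^2+\gamma|x^\perp|^2 .
\end{equation}

\begin{Lemma}\label{L:energy}
If $t\le T$ and $h\in L^2([0,t];H)$, then $\frac12\int_0^t|h|^2ds\ge p(y^h(t))$.
\end{Lemma}
\begin{proof}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
 y^h_k(t)^2\le\int_0^t\lambda_k^2e^{-2\alpha_k(t-s)}ds\int_0^th_k^2\,ds\le\frac1{2g_k}\int_0^th_k^2\,ds .
\end{equation}
Multiply by $g_k$, sum over $k$, and use $g_k\ge\varphi+\gamma$ for $k\ge2$.
\end{proof}

\subsection{The spectral gap}
The only spectral condition we need is $\gamma>0$. Put
\[
 T_0=\sup\{T>0:\gamma(T)\le0\},\qquad \sup\emptyset=0 .
\]
This is the threshold in \cite{SS}: it is the least time beyond which $\varphi_1(T)<\varphi_k(T)$ for all $k\ge2$. That paper works under one of two hypotheses.

\begin{assumption}\label{a:strong}
$\lambda_k\le\lambda_1$ and $\alpha_k>3\alpha_1$ for every $k\ge2$.
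\end{assumption}

\begin{assumption}\label{a:weak}
$\alpha_k/\lambda_k^2>2c$ for every $k\ge2$.
\end{assumption}

\begin{Lemma}\label{L:gap}
Assumption \ref{a:strong} implies $T_0=0$. Assumption \ref{a:weak} implies
\[
 T_0\le\frac1{2\alpha_1}\log\frac{m-c}{m-2c}<\infty,\qquad\text{where } m=\min_{k\ge2}\frac{\alpha_k}{\lambda_k^2}>2c .
\]
\end{Lemma}
\begin{proof}
We have $2\lambda_k^2g_k=\alpha_k+\alpha_k\coth(\alpha_kT)$, and $a\mapsto a\coth(aT)$ is increasing on $(0,\infty)$. Under Assumption \ref{a:strong} it follows that, for $k\ge2$ and all $T>0$,
\[
 2\lambda_1^2(g_k-\varphi)\ge2\lambda_k^2g_k-2\lambda_1^2g_1-2\alpha_1\ge\alpha_k-3\alpha_1>0 .
\]
For the second claim, compare $g_k>m$ with $\varphi=2c+c/(e^{2\alpha_1T}-1)$.
\end{proof}

\subsection{The minimizing trajectories}
Together with Lemma \ref{L:gap}, the next statement gives \cite[Theorems 3.4 and 3.9]{SS}. It is not needed later.

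\begin{Theorem}\label{T:det}
Let $\gamma>0$. Consider the mild solutions of $\dot y=Ay+Bv-Bu(y)$, $y(0)=0$, with $v\in L^2([0,T];H)$, that first reach $\partial D$ at a time $\tau\le T$. The minimum of $I=\int_0^\tau(\frac12|v|^2-|u(y)|^2)ds$ is $\varphi L^2$, and it is attained exactly by
\[
 y(t)=\pm L\,\frac{\sinh(\alpha_1t)}{\sinh(\alpha_1T)}\,e_1 .
\]
\end{Theorem}
\begin{proof}
Let $h=v-u(y)$. By \eqref{eq:algebra}, Lemma \ref{L:energy} and \eqref{eq:p},
\[
 I=\frac12\int_0^\tau|h|^2ds+cy_1(\tau)^2\ge\varphi L^2+\gamma|y^\perp(\tau)|^2 .
\]
If $I=\varphi L^2$, then $y(\tau)=\pm Le_1$ and $\frac12\int_0^\tau|h|^2ds=g_1L^2$. Hence $h^\perp=0$, and both inequalities in \eqref{eq:CS} are equalities for $k=1$, $t=\tau$. This forces $\tau=T$ and $h(t)=\pm2g_1L\lambda_1e^{-\alpha_1(T-t)}e_1$. These two forcings produce the stated paths, which have $\tau=T$ and $I=\varphi L^2$.
\end{proof}

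\section{Exit points of nearly minimizing trajectories}\label{S:main}
Set $r_\e=\sqrt\e+d_\e$, and from now on take $\e$ so small that $r_\e\le1$. The letter $C$ denotes constants that depend only on $A$, $B$, $L$ and $T$.

\begin{Theorem}\label{T:main}
Suppose that $\gamma>0$. This holds for every $T>0$ under Assumption \ref{a:strong}, and for every $T>T_0$ under Assumption \ref{a:weak}. Then
\begin{equation}\label{eq:value}
 \Big|\inf_{\mathcal A}J^\e-\varphi L^2\Big|\le Cr_\e ,
\end{equation}
and every $v\in\mathcal A$ satisfies
\begin{equation}\label{eq:main}
 0\le L^2-\E\langle\hat X(\hat\tau),e_1\rangle^2\le\frac1\gamma\Big(J^\e(v)-\inf_{\mathcal A}J^\e+Cr_\e\Big).
\end{equation}
In particular, along any $v^\e\in\mathcal A$ with $J^\e(v^\e)\le\inf_{\mathcal A}J^\e+o(1)$,
\[
 \lim_{\e\to0}\E\langle\hat X(\hat\tau),e_1\rangle^2=L^2 .
\]
\end{Theorem}

The last assertion, with tolerance $\e^2$ in place of $o(1)$, is \cite[Theorem 4.1]{SS}. We first compare $J^\e$ with the nonnegative cost
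\[
 K(v)=\E\left[\frac12\int_0^\sigma|h|^2ds+c\hat X_1(\sigma)^2\right].
\]
We then bound $K$ from below for every control and from above for one control. We assume $\gamma>0$ in the three lemmas.

\begin{Lemma}\label{L:ito}
Every control satisfies $|J^\e(v)-K(v)|\le r_\e(K(v)+C)$.
\end{Lemma}
\begin{proof}
We evaluate $u$ and $u^\e$ along $\hat X$. Substituting $v=h+u^\e$ gives
\[
 J^\e(v)=\E\int_0^\sigma\Big(\frac12|h|^2+\langle h,u^\e\rangle-\frac12|u^\e|^2\Big)ds .
\]
The first mode solves $d\hat X_1=(\lambda_1h_1-\alpha_1\hat X_1)dt+\sqrt\e\lambda_1d\beta_1$, and $|\hat X_1|\le L$ on $[0,\sigma]$. So It\^o's formula and \eqref{eq:algebra} give
\[
 c\,\E\hat X_1(\sigma)^2=\E\int_0^\sigma\Big(\langle h,u\rangle-\frac12|u|^2+\e\alpha_1\Big)ds .
\]
Subtracting, we obtain
\begin{equation}\label{eq:JK}
 J^\e(v)-K(v)=\E\int_0^\sigma\Big(\big\langle h-\tfrac12(u^\e+u),\,u^\e-u\big\rangle-\e\alpha_1\Big)ds .
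\end{equation}
On $D$ we have $|u|\le2c\lambda_1L$ and $|u^\e-u|\le r_\e\le1$. Since also $|h|\le\frac12|h|^2+\frac12$ and $\e\le r_\e$, the integrand is at most $r_\e(\frac12|h|^2+C)$ in absolute value.
\end{proof}

\begin{Lemma}\label{L:lower}
Every control satisfies
\[
 J^\e(v)\ge\E\Big[\varphi|\hat X(\sigma)|^2+\gamma|\hat X^\perp(\sigma)|^2\Big]-Cr_\e .
\]
\end{Lemma}
\begin{proof}
Call the expectation on the right $S$, so that $0\le S\le(\varphi+\gamma)L^2$. The form $p$ is convex, and its gradient has norm at most $2(\varphi+\gamma)L$ on $D$. Apply Lemma \ref{L:energy} to each sample path at $t=\sigma$. By \eqref{eq:split},
\[
 \frac12\int_0^\sigma|h|^2ds\ge p\big(\hat X(\sigma)-\sqrt\e\,\Phi(\sigma)\big)\ge p(\hat X(\sigma))-2(\varphi+\gamma)L\sqrt\e\,\sup_{t\le T}|\Phi(t)| .
\]
Add $c\hat X_1(\sigma)^2$ and take expectations. By \eqref{eq:p} and \eqref{eq:Phi}, $K(v)\ge S-C\sqrt\e$. Lemma \ref{L:ito} now gives $J^\e(v)\ge(1-r_\e)K(v)-Cr_\e\ge S-Cr_\e$.
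\end{proof}

A control in $\mathcal A$ must exit with probability one. To obtain such a control, we add to the optimal deterministic forcing a correction of order $\sqrt\e$ that offsets any unfavorable noise.

\begin{Lemma}\label{L:upper}
There is $v\in\mathcal A$ with $J^\e(v)\le\varphi L^2+Cr_\e$.
\end{Lemma}
\begin{proof}
Let $f(t)=\sqrt{2g_1}\,\lambda_1e^{-\alpha_1(T-t)}$, so that $\int_0^Tf^2dt=1$. Let $R$ be the time-changed four-dimensional Bessel process
\[
 dR=\frac{3f^2}{2R}\,dt+f\,d\beta_1,\qquad R(0)=1 .
\]
A strong solution exists until it leaves $(0,\infty)$, and It\^o's formula gives $d(R^{-2})=-2fR^{-3}d\beta_1$. Being a positive local martingale, $R^{-2}$ has bounded paths. So $R$ stays away from zero, its drift is bounded on each path, and it exists on all of $[0,T]$. By Fatou's lemma, $\E R(t)^{-2}\le1$.

Take the net forcing
\[
 h(t)=f(t)\Big(\sqrt{2g_1}\,L+\sqrt\e+\frac{3\sqrt\e}{2R(t)}\Big)e_1 .
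\]
By Minkowski's inequality, $\big(\E\int_0^T|h|^2dt\big)^{1/2}\le\sqrt{2g_1}\,L+\frac52\sqrt\e$. By \eqref{eq:split},
\[
 \sqrt{2g_1}\,\hat X_1(T)=\int_0^Tfh_1\,dt+\sqrt\e\int_0^Tf\,d\beta_1=\sqrt{2g_1}\,L+\sqrt\e\,R(T).
\]
Thus $\hat X_1(T)>L$ almost surely, and the corresponding control $v$ belongs to $\mathcal A$. Since $|\hat X_1(\sigma)|\le L$, we have $K(v)\le g_1L^2+cL^2+C\sqrt\e$. Lemma \ref{L:ito} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The sufficient conditions for $\gamma>0$ come from Lemma \ref{L:gap}. If $v\in\mathcal A$, then $\sigma=\hat\tau$ and $|\hat X(\hat\tau)|=L$. Lemmas \ref{L:lower} and \ref{L:upper} therefore read
\[
 J^\e(v)\ge\varphi L^2+\gamma\big(L^2-\E\hat X_1(\hat\tau)^2\big)-Cr_\e,\qquad \inf_{\mathcal A}J^\e\le\varphi L^2+Cr_\e .
\]
The term in parentheses is nonnegative, which gives \eqref{eq:value}. Subtracting the second inequality from the first gives \eqref{eq:main}. Finally, $r_\e\to0$ by \eqref{eq:d}.
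\end{proof}

\begin{Remark}
Our dynamics \eqref{eq:hatX} are those of \cite[(2.6)]{SS}. The statement of \cite[Theorem 4.1]{SS} displays them with $u$ in place of $u^\e$, and that version is covered too. With $h=v-u$, the integrand in \eqref{eq:JK} becomes $|u|^2-|u^\e|^2-\e\alpha_1=O(r_\e)$, and the rest is unchanged. The hypothesis in \cite{SS} that $u^\e$ is bounded by $u$ is not needed.
\end{Remark}

\begin{Remark}\label{R:galerkin}
The same $\gamma$ and $C$ serve for every Galerkin truncation of \eqref{eq:X}. Indeed, Lemma \ref{L:energy} holds with the same $p$ on the span of $e_1,\dots,e_N$, projection does not increase $|\Phi|$, and Lemma \ref{L:upper} forces only the first mode.
\end{Remark}

\section{Second moment bounds for the two schemes}\label{S:schemes}
This section uses one outside result, the variational formula of \cite{BD,BDM}. It states that for a bounded Borel function $F$ of the paths $(\beta_k)_{k\ge1}$ on $[0,T]$,
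\begin{equation}\label{eq:BD}
 -\e\log\E e^{-F(w)/\e}=\inf_v\E\left[\frac12\int_0^T|v|^2ds+F\Big(w+\frac1{\sqrt\e}\int_0^\cdot v\,ds\Big)\right],
\end{equation}
where $v$ ranges over predictable $H$-valued processes with $\E\int_0^T|v|^2ds<\infty$.

\begin{Theorem}\label{T:Q}
Let $\gamma>0$, and let each $u^\e$ be Lipschitz in $x\in D$, uniformly in $t$. Then
\[
 -\e\log\mathcal Q^\e\ge\varphi L^2-Cr_\e .
\]
\end{Theorem}
\begin{proof}
Let $\hat X$ solve \eqref{eq:hatX} with $v=0$. Girsanov's theorem turns \eqref{eq:Q} into
\[
 \mathcal Q^\e=\E\left[1_{\{\hat\tau\le T\}}\exp\Big(\frac1\e\int_0^\sigma|u^\e(s,\hat X(s))|^2ds\Big)\right]\le\E e^{-F(w)/\e},
\]
where $F=\varphi L^21_{\{\hat\tau>T\}}-\int_0^\sigma|u^\e(s,\hat X(s))|^2ds$ is bounded. By pathwise uniqueness, the shift in \eqref{eq:BD} replaces $\hat X$ by the solution with control $v$. Hence
\[
 -\e\log\mathcal Q^\e\ge\inf_v\big(J^\e(v)+\varphi L^2\,\Pro(\hat\tau>T)\big).
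\]
Now apply Lemma \ref{L:lower} and note that $|\hat X(\sigma)|^2+L^21_{\{\hat\tau>T\}}\ge L^2$.
\end{proof}

As in \cite[Section 5]{SS}, the horizon $T$ is fixed. Both schemes of that paper have the form $u^\e=-BD_xU^\e$. They are built from $F_1(x)=c(L^2-x_1^2)$, for which $-BD_xF_1=u$.

\medskip
\noindent\textbf{Scheme 1.} Here $U^\e(t,x)=F_1(x)$ for $t>T-t^*$, and $F_1$ is modified at earlier times. In the scaling of \cite[Remark 5.3 and Theorem 5.4]{SS}, $t^*\to\infty$ as $\e\to0$. So, as observed there, $U^\e=F_1$ and $d_\e=0$ for small $\e$.

\medskip
\noindent\textbf{Scheme 2.} For a fixed $\kappa\in(0,1)$,
\[
 U^\e(t,x)=-2\e\log\Big(e^{-F_1(x)/(2\e)}+e^{-c(L^2-\e^\kappa)/(2\e)}\Big).
\]
Then $u^\e$ is Lipschitz on $D$, and $u-u^\e=u/(1+e^a)$ with $a=c(x_1^2-\e^\kappa)/(2\e)$. Since $a\le1+e^a$,
\[
 \frac{x_1^2}{(1+e^a)^2}\le\frac{\e^\kappa+2\e a/c}{1+e^a}\le\e^\kappa+\frac{2\e}c .
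\]
Hence $d_\e\le C\e^{\kappa/2}$.

\begin{Corollary}\label{C:schemes}
Let $\gamma>0$. For either scheme and all sufficiently small $\e$,
\[
 -\e\log\mathcal Q^\e\ge2cL^2\ge2U^\e(0,0).
\]
\end{Corollary}
\begin{proof}
The first inequality follows from Theorem \ref{T:Q}, because $\varphi>2c$ and $r_\e\to0$. The second holds because $U^\e\le F_1$.
\end{proof}

The corollary implies the second moment bounds of \cite[Theorems 5.2 and 5.7]{SS}, which involve a parameter $\eta\in(0,1)$. For Scheme 2 the lower bound there is $\frac12(1-\eta)U^\e(0,0)$. For Scheme 1, once $t^*>T$, it is $2c(L^2-T\e)-(1-\eta)\E F_1(\hat X(\hat\tau))$. The last expectation is nonnegative, and it tends to zero along approximate minimizers by Theorem \ref{T:main}.

\section{Conclusions}\label{S:concl}
The exit direction theorem is a stability estimate for a quadratic form. Up to an error $O(r_\e)$, the excess cost of a control is at least $\gamma$ times the mean square distance of its exit point from the $e_1$ axis. The modes $k\ge2$ enter only through $\gamma$ and \eqref{eq:Phi}, which explains why the estimates do not depend on the Galerkin dimension.

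How small $\e$ must be in Corollary \ref{C:schemes} depends on $T$, as it does in the proofs of \cite{SS}. Some such dependence is unavoidable, since for fixed $\e$ we have $\mathcal Q^\e\ge\Pro(\tau^\e\le T)^2\to1$ as $T\to\infty$.

\appendix
\section{The stochastic convolution}\label{A:conv}
For completeness we prove the continuity of $\Phi$ and the bound \eqref{eq:Phi}, using only Assumption \ref{a:trace} and the boundedness of $B$. The method is the forward-backward martingale decomposition of Lyons and Zheng \cite{LZ}.

\begin{Lemma}\label{L:conv}
For a finite set $G\subset\mathbb N$, let $\Phi_G=\sum_{k\in G}\Phi_ke_k$ and $q=\sum_{k\in G}\lambda_k^2/(2\alpha_k)$. Then
\[
 \E\sup_{t\le T}|\Phi_G(t)|^2\le q+6\|B\|\sqrt{Tq}.
\]
\end{Lemma}
\begin{proof}
Let $\xi_k\sim N(0,\lambda_k^2/(2\alpha_k))$ be independent of each other and of $w$. The process $Z(t)=\Phi_G(t)+\sum_{k\in G}e^{-\alpha_kt}\xi_ke_k$ has independent stationary Gaussian coordinates. So $Z(T-\cdot)$ has the same law as $Z$, and $\E|Z(t)|^2=q$. By It\^o's formula,
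\[
 M(t):=|Z(t)|^2-|Z(0)|^2-\int_0^t\sum_{k\in G}(\lambda_k^2-2\alpha_kZ_k^2)\,ds=2\sum_{k\in G}\int_0^t\lambda_kZ_k\,d\beta_k .
\]
Doob's inequality gives $\E\sup_{t\le T}|M(t)|\le4\|B\|\sqrt{Tq}$. Define $\tilde M$ by the first expression for $M$, with $Z(T-\cdot)$ in place of $Z$. It has the same law as $M$, and the time integrals cancel in
\[
 M(t)+\tilde M(T-t)-\tilde M(T)=2|Z(t)|^2-2|Z(0)|^2 .
\]
Therefore $\E\sup_{t\le T}|Z(t)|^2\le q+\frac32\E\sup_{t\le T}|M(t)|$. Since $\Phi_G=\E[Z\mid w]$, Jensen's inequality finishes the proof.
\end{proof}

By Lemma \ref{L:conv} and Assumption \ref{a:trace}, the partial sums of $\sum_k\Phi_ke_k$ are Cauchy in $L^2(\Omega;C([0,T];H))$. This proves both claims.

\end{document}
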